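\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Qn}{\mathcal{Q}_n}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\Diff}{\operatorname{Diff}}

\title{Stability of the rotation set in H\"older topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that homeomorphisms with a stable rotation set are open and dense in the $C^\alpha$ topology for every $\alpha<1$. This holds on every closed manifold of dimension at least two, with or without preservation of volume. Stable rotation sets are finite unions of rational polytopes, and rational polygons on the two-torus. The perturbations have bounded Lipschitz constants, and the radius of stability is proportional to their size. In this generality the range $\alpha<1$ is optimal: there is a $C^1$-open set of diffeomorphisms of the three-torus on which the rotation set is nowhere locally constant.
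\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$, with normalized volume $\lambda$. Let $\tilde M$ be the covering of $M$ whose deck group is $H_1(M,\Z)$ modulo torsion, identified with $\Z^b$. Integrating harmonic one-forms gives a map $J\colon\tilde M\to\R^b$ with $J(w\cdot x)=J(x)+w$ for $w\in\Z^b$. For the flat torus $\T^d$, this is the identity of $\R^d$.

If $\tilde f$ lifts a homeomorphism $f$ isotopic to the identity, its \emph{rotation set} $\rho(\tilde f)$, in the sense of Misiurewicz and Ziemian \cite{MZ}, consists of the limits of sequences
\[
\frac{J(\tilde f^{n_k}(x_k))-J(x_k)}{n_k},\qquad x_k\in\tilde M,\quad n_k\to\infty .
\]
A change of lift translates it by an integer vector. We write $\rho(f)$, with the convention that nearby maps are given nearby lifts.

The letter $\Ho$ stands for the group of homeomorphisms isotopic to the identity (the \emph{general case}) or for its subgroup preserving $\lambda$ (the \emph{conservative case}), and statements about $\Ho$ cover both. As in \cite{GK}, the set $\rho(f)$ is \emph{$\delta$-stable} if it equals $\rho(g)$ for all $g\in\Ho$ with $d_{C^0}(f,g)<\delta$, and \emph{stable} if this holds for some $\delta>0$.

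Guih\'eneuf and Koropecki \cite[Theorem 1]{GK} proved that on $\T^2$ stability is open and dense in $\Ho$ for the $C^0$ topology. They also showed that stable rotation sets are rational polygons, with nonempty interior in the conservative case. Density in the general case is due to Passeggi \cite{Pa}. Two questions follow:
\begin{itemize}
\item[(1)] On which manifolds is stability dense?
\item[(2)] For which topologies is it dense?
\end{itemize}

For the first question, Bonomo, Lima and Varandas \cite{BLV} treated the conservative case on $\T^d$, after earlier work in \cite{LV}. Alonso, Brum and Passeggi \cite{ABP} treated the general case on surfaces of higher genus, where they also bound the number of convex pieces of the rotation set. All these results concern the $C^0$ topology.

For the second question we know only of partial results. An irrational extremal point can be pushed outwards by a $C^1$-small perturbation \cite{Gu}. In generic one-parameter families on $\T^2$, a rational vector does not pass instantly from the exterior to the interior of the rotation set \cite{AL}. For twist maps, which are not isotopic to the identity, the vertical rotation interval is $C^r$-generically locally constant \cite{AZ}. None of these gives density of stable rotation sets in a topology finer than $C^0$, even on $\T^2$.

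We prove density on every manifold and in every H\"older topology. Embed $M$ smoothly in a Euclidean space. For $0<\alpha<1$, let $\Ho^\alpha$ be the closure of the bi-Lipschitz elements of $\Ho$, among the bi-H\"older ones, for the distance
\[
\|f-g\|_{C^\alpha}+\|f^{-1}-g^{-1}\|_{C^\alpha}.
\]
Generic dynamics in such spaces was studied by de Faria, Hazard and Tresser \cite{FHT}. Let $\Ho^0$ be $\Ho$ with the $C^0$ topology. A \emph{rational polytope} is the convex hull of finitely many points with rational coordinates.

\begin{theorem}\label{th:main}
Let $0\le\alpha<1$. The homeomorphisms whose rotation set is stable form an open and dense subset of $\Ho^\alpha$. If the rotation set is constant on a nonempty open subset of $\Ho^\alpha$, then it is a finite union of rational polytopes. In the conservative case it is then a single rational polytope, with nonempty interior.
\end{theorem}

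The approximation is $C^\alpha$, but the stability obtained is under all $C^0$-small perturbations. Rotation sets on $\T^2$ are convex \cite{MZ}, so there we get rational polygons, and the case $\alpha=0$ is the main theorem of \cite{GK}. The case $\alpha>0$ rests on a quantitative statement.

\begin{theorem}\label{th:lip}
For every $K\ge1$ there are $L\ge1$ and $\eps_0>0$ with the following property. Let $f\in\Ho$ be $K$-bi-Lipschitz and $0<\eps<\eps_0$. Then there is a volume-preserving $C^\infty$ diffeomorphism $\Theta$, isotopic to the identity, such that:
\begin{enumerate}[(i)]
\item $\Theta$ is $L$-bi-Lipschitz and $d_{C^0}(\Theta,\id)\le\eps$;
\item $\rho(\Theta\circ f)$ is $(\eps/L)$-stable;
\item $\rho(\Theta\circ f)$ is a finite union of rational polytopes (a single one in the conservative case) whose vertices have denominators at most $L\eps^{-d}$.
\end{enumerate}
\end{theorem}

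In particular, every smooth diffeomorphism in $\Ho$ is a uniform limit of smooth diffeomorphisms with stable rotation sets and uniformly bounded derivatives. The radius in (ii) has the best possible order: if it exceeded $\eps$, then $\rho(f)$ would itself be stable.

Our last result shows that $\Theta$ cannot always be taken $C^1$-close to the identity, and that Theorem~\ref{th:main} does not extend to the $C^1$ topology.

\begin{theorem}\label{th:C1}
There is a nonempty open set $\mathcal U\subset\Diff^1(\T^3)$ of diffeomorphisms isotopic to the identity such that, for every $1\le r\le\infty$, the rotation set is not constant on any nonempty $C^r$-open subset of $\mathcal U\cap\Diff^r(\T^3)$.
\end{theorem}

These examples are dissipative and three-dimensional. We do not decide whether stability is $C^1$-dense on $\T^2$, or in the conservative case.

The proof of Theorem~\ref{th:lip} cuts $M$ into small cells and makes the transitions between cells Markovian. This idea comes from the work of Guih\'eneuf and Lefeuvre \cite{GL} on $C^0$-generic shadowing. We check the Markov property by stretching paths, as in \cite{KY}, and compute the rotation set of a graph as in \cite{Zi,ABP}. The new point is that all constants are independent of the size of the cells. Theorem~\ref{th:C1} combines a robust non-transverse connection, of the kind found by Abraham and Smale \cite{AS} and Simon \cite{Si}, with a Borel--Cantelli estimate on transition times.

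\section{Proofs of the main results}

A \emph{move} is a volume-preserving $C^\infty$ diffeomorphism isotopic to the identity. Let $I=[-1,1]^d$, with coordinates $u_1,\dots,u_d$ and basis $\e_1,\dots,\e_d$. A move of $I$, and its isotopy, must be the identity near $\partial I$. A family of points of $I$ is \emph{$\eta$-spread} if its points are at distance at least $\eta$ from each other and from $\partial I$.

\begin{lemma}[Perturbation lemma]\label{lem:moves}\leavevmode
\begin{enumerate}[(i)]
\item There are $C_1\ge1$ and $t_0>0$, depending only on $M$, such that if $\dist(x,y)\le t\le t_0$, then some $C_1$-bi-Lipschitz move of $M$ supported in $B(y,C_1t)$ sends $x$ to $y$.
\item Given $k$ and $\eta$, there are $a\in(0,\eta/2)$ and $C$ with the following property. Let $(y_i)$ and $(z_i)$ be $\eta$-spread families with the same number, at most $k$, of points, and let $R_i\in SO(d)$. Then some $C$-bi-Lipschitz move of $I$ equals $y\mapsto z_i+R_i(y-y_i)$ on each $B(y_i,a)$.
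\item Given $\sigma>0$, there are $\tau\in(0,\sigma)$ and a move $H$ of $I$ with the following property. Every path in $[-\frac12,\frac12]^d$ from $\{u_1\le-\tau\}$ to $\{u_1\ge\tau\}$ has a subpath whose image under $H$ goes from $\{u_1=-\frac12\}$ to $\{u_1=\frac12\}$ and stays at distance less than $\sigma$ from the first axis.
\end{enumerate}
\end{lemma}

\begin{proof}
An affine divergence-free vector field $X$ on $\R^d$ satisfies $\iota_X\mathrm{vol}=d\beta$ for a polynomial form $\beta$. Multiplying $\beta$ by a bump function cuts off $X$ and keeps it divergence-free. Each move will be the time-one map of such fields, so a $C^1$ bound on the fields gives a bi-Lipschitz bound on the move.

For (i), use a finite atlas of charts with constant Jacobian, and cut off the constant field $y-x$ at scale $t$. The derivative of the resulting field is bounded independently of $t$.

For (ii), note that the configurations of $k'\le k$ distinct interior points of $I$ form a connected open subset of $\R^{dk'}$, because $d\ge2$. The $\eta$-spread ones form a compact subset. Hence any two of them are joined by a smooth path $(y_i(t))_{0\le t\le1}$ of $10a$-spread configurations with bounded speed, where $a$ and the bound depend only on $k$, $\eta$ and $d$. First rotate each $B(y_i,a)$ by a field supported in $B(y_i,2a)$. Then carry it along by the constant field $y_i'(t)$, cut off between $B(y_i(t),a)$ and $B(y_i(t),2a)$.

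For (iii), cut off the field $((d-1)u_1,-u_2,\dots,-u_d)$ outside a neighborhood of $[-\frac12,\frac12]^d$. Let $H$ be its time-$T$ map and $\tau=\frac12e^{-(d-1)T}$. On the slab $[-\tau,\tau]\times[-\frac12,\frac12]^{d-1}$ the map $H$ is linear: it multiplies $u_1$ by $1/(2\tau)$ and the other coordinates by $e^{-T}$. Take $T$ large, and take a subpath that crosses this slab.
\end{proof}

We next fix the cells. Take a smooth triangulation of $M$. Cut each simplex into $d+1$ pieces according to the largest barycentric coordinate. The ratios of the other coordinates to the largest one identify each piece smoothly with $[0,1]^d$. We can make the Jacobian of this parametrization constant, by composing with the triangular diffeomorphism of the cube given by the conditional distribution functions of the volume. Dividing each cube into $n^d$ equal subcubes gives a cover $\Qn$ of $M$ by closed \emph{cells} with disjoint interiors.

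Put $\dist_n=n\cdot\dist$. The \emph{depth} of a point $x$ in a cell $Q$ is $\dist_n(x,M\setminus Q)$. There is $C_0\ge1$, independent of $n$, such that for the metric $\dist_n$:
\begin{itemize}
\item each cell has diameter at most $C_0$, and is the image of $I$ by a smooth $C_0$-bi-Lipschitz chart with constant Jacobian;
\item for $t\le1/C_0$, each point of a cell is within $C_0t$ of a point of depth at least $t$ in that cell.
\end{itemize}
Moreover $\#\Qn\le C_0n^d$. Comparing volumes shows that the number of cells meeting a $\dist_n$-ball of given radius is bounded independently of $n$.

A directed graph $G$ with vertex set $\Qn$ \emph{codes} a homeomorphism $h$ if:
\begin{enumerate}[(C1)]
\item whenever $h(Q)$ meets $Q'$, the pair $(Q,Q')$ is an edge;
\item for every finite path $Q_0,\dots,Q_k$ in $G$, some point $x$ satisfies $h^i(x)\in Q_i$ for $0\le i\le k$.
\end{enumerate}

\begin{prop}\label{pro:code}
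Let $\omega$ be a nondecreasing function on $[0,\infty)$ with $\omega(t)\to0$ as $t\to0$. There are $L\ge1$ and $\delta\in(0,1)$, depending only on $M$ and $\omega$, with the following property. Let $n\ge1/t_0$, and let $f$ be a homeomorphism such that $f$ and $f^{-1}$ have modulus of continuity $\omega$ for $\dist_n$. Then there are an $L$-bi-Lipschitz move $\Theta$, with $d_{C^0}(\Theta,\id)\le2C_0/n$, and a graph $G$ which codes every homeomorphism $h$ with $d_{C^0}(h,\Theta\circ f)<\delta/n$.
\end{prop}

\begin{prop}\label{pro:graph}
Let $g\in\Ho$ and $\delta\in(0,1)$, and suppose that $G$ codes every homeomorphism $h$ with $d_{C^0}(h,g)<\delta/n$. Suppose also that, for each cell $Q$, the closed $(1+C_0)$-neighborhood of $g(Q)$ for $\dist_n$ lies in an embedded ball of $M$. Then $\rho(g)$ is $(\delta/n)$-stable. It is a finite union of rational polytopes whose vertices have denominators at most $\#\Qn$, and it is a single polytope if $g$ preserves $\lambda$.
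\end{prop}

\subsection{Proof of Proposition~\ref{pro:code}}
Distances in $M$ are measured with $\dist_n$. A constant is \emph{uniform} if it depends only on $M$ and $\omega$. We shall take $\Theta=\theta\circ\psi$, where $\psi$ removes the near misses between cells and $\theta$ creates a horseshoe in each cell.

\medskip\noindent\emph{Step 1: removing near misses.}
We construct a uniformly bi-Lipschitz move $\psi$, displacing points by at most $1/2$, and a uniform $\eta>0$, such that $f_1=\psi\circ f$ satisfies one of the following for each pair of cells $(Q,Q')$:
\begin{enumerate}[(A)]
\item $\dist_n(f_1(Q),Q')\ge\eta$;
\item some point of depth at least $\eta$ in $Q$ is sent by $f_1$ to a point of depth at least $\eta$ in $Q'$.
\end{enumerate}

Call $(Q,Q')$ \emph{close} if $\dist_n(f(Q),Q')\le1$. The image and the preimage under $f$ of the $1$-neighborhood of a cell have diameter at most $\omega(C_0+2)$. So each cell belongs to at most $k$ close pairs, with $k$ uniform. By greedy coloring, we can split the close pairs into a uniform number $m$ of classes so that, for two distinct pairs in one class, the second members are more than $2$ apart.

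Put $\eta_0=1$. For $j=1,\dots,m$ in turn, choose a uniform $\eta_j\in(0,1/C_0]$ so small that
\[
t_j:=C_1^{j-1}\omega(C_0\eta_j)+(C_0+1)\eta_j\le\frac{\eta_{j-1}}{8C_1}.
\]
In particular $\eta_j\le\eta_{j-1}/8$. We define $C_1$-bi-Lipschitz moves $\psi_1,\dots,\psi_m$ inductively. Suppose that $F=\psi_{j-1}\circ\dots\circ\psi_1\circ f$ is defined. It has modulus of continuity $C_1^{j-1}\omega$.

Consider a pair $(Q,Q')$ of class $j$ with $\dist_n(F(Q),Q')<\eta_j$. There are $x\in Q$ and $y\in Q'$, both of depth at least $\eta_j$, with $\dist_n(F(x),y)\le t_j$. Lemma~\ref{lem:moves}(i) gives a move sending $F(x)$ to $y$, supported in the ball of center $y$ and radius $C_1t_j\le\eta_{j-1}/8$. These balls are disjoint for the different pairs of class $j$. Let $\psi_j$ be the composition of these moves. It is $C_1$-bi-Lipschitz and displaces points by at most $\eta_{j-1}/4$.

The pairs just treated satisfy (B) for $\psi_j\circ F$, with constant $\eta_j$. For any other pair $(Q,Q')$ of class $j$, the move $\psi_j$ is the identity on the $1$-neighborhood of $Q'$, so (A) holds for $\psi_j\circ F$ with constant $\eta_j$. The later moves displace points by at most $\sum_{i\ge j}\eta_i/4\le\eta_j/2$ in total, so both properties survive with constant $\eta_j/2$.

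The same sum shows that $\psi=\psi_m\circ\dots\circ\psi_1$ displaces points by at most $1/2$. Hence the pairs that are not close satisfy (A) with constant $1/2$. This completes the step, with $\eta=\eta_m/2$.

\medskip\noindent\emph{Step 2: construction of $\theta$.}
Let the edges of $G$ be the pairs satisfying (B). They are close pairs, so each cell has at most $k$ incoming and $k$ outgoing edges. For each edge $e$, fix a point $x_e$ as in (B) and put $y_e=f_1(x_e)$.

If two edges $e\ne e'$ have different sources, then $\dist_n(x_e,x_{e'})\ge\eta$. If they have different targets, then $\dist_n(y_e,y_{e'})\ge\eta$. Since $f_1$ and $f_1^{-1}$ have a uniform modulus of continuity, both distances have a uniform positive lower bound in either case.

From now on, identify each cell with $I$ through its chart, and let $B(\cdot,\cdot)$ denote Euclidean balls in these coordinates. There is a uniform $\eta'\le1/(8k)$ such that, in each cell, the points $x_e$ of the outgoing edges are $\eta'$-spread, and so are the points $y_e$ of the incoming edges. Let $a<1/16$ be given by Lemma~\ref{lem:moves}(ii) for $k$ and $\eta'$. Using the moduli of continuity of $f_1^{\pm1}$, choose uniform positive constants $s$, $\kappa$, $\sigma$, in this order, such that for every edge $e$:
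\begin{itemize}
\item $2s\le a$, and $f_1$ maps $T_e:=B(x_e,2s)$ into $B(y_e,a/2)$;
\item the point $x_e^+:=x_e+s\e_1$ satisfies $|f_1(x_e^+)-y_e|\ge4\kappa$ (so that $\kappa\le a/8$);
\item $\sigma\le\min(s/2,\kappa)$, and $f_1$ maps $B(x_e,\sigma)$ into $B(y_e,\kappa/2)$ and $B(x_e^+,\sigma)$ into $B(f_1(x_e^+),\kappa/2)$.
\end{itemize}
Let $H$ and $\tau<\kappa$ be given by Lemma~\ref{lem:moves}(iii) for $\sigma$.

Fix a cell $Q$, and number its incoming edges and its outgoing edges. Lemma~\ref{lem:moves}(ii) gives two uniformly bi-Lipschitz moves $\Phi_Q$ and $\Psi_Q$ of $I$ as follows.
\begin{itemize}
\item If $e$ is the $i$th incoming edge, then $\Phi_Q$ is an isometry on $B(y_e,a)$. It sends $y_e$ to $-2\kappa\e_1+\frac{i}{8k}\e_2$, and turns the vector $f_1(x_e^+)-y_e$ into a positive multiple of $\e_1$.
\item If $e$ is the $i$th outgoing edge, then $\Psi_Q$ translates $B(\frac{i}{8k}\e_1,a)$ onto $B(x_e,a)$.
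\end{itemize}
Define $\theta=\Psi_Q\circ H\circ\Phi_Q$ on each cell $Q$. This is a uniformly bi-Lipschitz move of $M$ which preserves every cell. Thus $\Theta=\theta\circ\psi$ is uniformly bi-Lipschitz and displaces points by at most $C_0+1/2\le2C_0$.

\medskip\noindent\emph{Step 3: the coding.}
Let $h$ be $\delta$-close to $\theta\circ f_1$, and put $h_1=\theta^{-1}\circ h$. For a small uniform $\delta$, the map $h_1$ is at distance less than $\eta$ from $f_1$, and $|h_1-f_1|<\kappa/2$ on each $T_e$ in the coordinates of the target of $e$.

If $(Q,Q')$ is not an edge, then $h_1(Q)$ misses $Q'$ by (A). Since $\theta(Q')=Q'$, the set $h(Q)$ also misses $Q'$. This is (C1).

Say that a path \emph{crosses} the edge $e$ if it lies in $T_e$ and goes from $B(x_e,\sigma)$ to $B(x_e^+,\sigma)$. The segment $[x_e,x_e^+]$ is an example. Let $c$ cross an edge $e$ with target $Q$, and let $e'$ be the $i$th edge leaving $Q$. We claim that $h\circ c$ has a subpath which crosses $e'$.

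The path $h_1\circ c$ lies in $B(y_e,a)$ and goes from $B(y_e,\kappa)$ to $B(f_1(x_e^+),\kappa)$. So $\Phi_Q\circ h_1\circ c$ lies in $[-\frac12,\frac12]^d$ and goes from $\{u_1\le-\kappa\}$ to $\{u_1\ge\kappa\}$. After applying $H$, a subpath goes from $\{u_1=-\frac12\}$ to $\{u_1=\frac12\}$, at distance less than $\sigma$ from the first axis. A further subpath lies in $\{\frac{i}{8k}\le u_1\le\frac{i}{8k}+s\}$ and goes from the left side of this slab to the right side. It is contained in $B(\frac{i}{8k}\e_1,2s)$, and $\Psi_Q$ translates it to a path crossing $e'$. This proves the claim.

Given a path in $G$ with edges $e_0,\dots,e_{l-1}$, the claim yields by induction a point $x$ with $h^i(x)\in T_{e_i}$ for all $i<l$. Finally, $h(T_{e_{l-1}})$ lies in the target of $e_{l-1}$. This is (C2). \qed

\subsection{Proof of Proposition~\ref{pro:graph}}
Choose a lift $\tilde g$ of $g$ and a lift $\tilde Q$ of each cell. Let $e=(Q,Q')$ be an edge. By (C2) and the hypothesis on $g(Q)$, there is exactly one $w(e)\in\Z^b$ such that $w(e)\cdot\tilde Q'$ is within $\dist_n$-distance $1$ of $\tilde g(\tilde Q)$. Suppose that $d_{C^0}(h,g)<\delta/n$ and $h^i(x)\in Q_i$ for $0\le i\le l$. Then
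\[
J(\tilde h^l(\tilde x))-J(\tilde x)=\sum_{i=1}^{l}w(Q_{i-1},Q_i)+O(1),
\]
with an error bounded independently of $x$ and $l$. By (C1) and (C2), $\rho(\tilde h)$ is therefore the set of limits of averages of $w$ along paths of $G$ whose lengths tend to infinity. This set does not depend on $h$, which proves stability.

For a path $\gamma$ in $G$, consider the simple cycles contained in the strongly connected components that $\gamma$ visits. Let $P_\gamma$ be the convex hull of the averages of $w$ along these cycles. There are finitely many such polytopes, and their vertices are rational with denominators at most $\#\Qn$.

A path $\gamma$ of length $l$ decomposes into simple cycles and fewer than $\#\Qn$ other edges, so its average is within $O(1/l)$ of $P_\gamma$. Conversely, we can follow $\gamma$ and make detours inside its components, running around each simple cycle for a prescribed proportion of a long time. This approximates any point of $P_\gamma$. Hence $\rho(\tilde g)=\bigcup_\gamma P_\gamma$.

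Suppose that $g$ preserves $\lambda$. It suffices to show that $G$ is strongly connected. If it is not, there is a nonempty proper set $S$ of cells which no edge leaves. Let $U$ be the union of the cells of $S$, and $W$ the complement of the union of the other cells. Then $g(U)\subset W\subset U$ by (C1). The set $g(U)$ is compact, $W$ is open, and $M$ is connected, so $W\setminus g(U)$ is a nonempty open set. Thus $\lambda(g(U))<\lambda(U)$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{th:lip}}
A $K$-bi-Lipschitz map and its inverse have modulus $\omega(t)=Kt$ for every metric $\dist_n$. Apply Proposition~\ref{pro:code} with this $\omega$ and $n=\lceil2C_0/\eps\rceil$. Its constants depend only on $M$ and $K$. The images of the cells under $g=\Theta\circ f$ have diameter at most $(K+4)C_0/n$. So Proposition~\ref{pro:graph} applies when $\eps$ is small in terms of $M$ and $K$. Since $n$ is comparable to $1/\eps$ and $\#\Qn\le C_0n^d$, the three conclusions hold after increasing $L$. \qed

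\subsection{Proof of Theorem~\ref{th:main}}
Stability is a $C^0$-open condition, so it is open in $\Ho^\alpha$. We show that the maps satisfying the conclusions of Proposition~\ref{pro:graph} are dense.

Let $\alpha=0$ and $f\in\Ho$. For each large $n$, apply Proposition~\ref{pro:code} with a common modulus of continuity of $f$ and $f^{-1}$ for $\dist_n$. The resulting maps $\Theta\circ f$ converge uniformly to $f$, so Proposition~\ref{pro:graph} applies to them for large $n$.

Let $\alpha>0$. It suffices to approximate a bi-Lipschitz $f$. Let $g_\eps=\Theta\circ f$ be given by Theorem~\ref{th:lip}. The differences $g_\eps-f$ and $g_\eps^{-1}-f^{-1}$ are $O(\eps)$ in the uniform norm, and their Lipschitz constants are bounded independently of $\eps$. A map bounded by $A$ with Lipschitz constant $B$ has $\alpha$-H\"older seminorm at most $(2A)^{1-\alpha}B^\alpha$. Hence $g_\eps\to f$ in $\Ho^\alpha$.

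If the rotation set is constant on a nonempty open set, it is therefore equal to $\rho(g)$ for some $g$ as in Proposition~\ref{pro:graph}. It remains to see that the polytope $\rho(g)$ has interior in the conservative case. We adapt the use of translations in \cite{GK}.

For conservative $h$, Birkhoff's theorem shows that $\rho_\lambda(\tilde h)=\int_M(J\circ\tilde h-J)\,d\lambda$ lies in the convex hull of $\rho(\tilde h)$. For $v\in\R^b$, the gradient of the harmonic function $\langle v,J\rangle$ descends to a divergence-free field on $M$. Its time-one map $\varphi_v$ satisfies
\[
\rho_\lambda(\tilde\varphi_v\circ\tilde g)=\rho_\lambda(\tilde g)+Av,
\]
where $A$ is the $L^2$ Gram matrix of the components of $dJ$. This matrix is invertible. For small $v$, stability gives $\rho(\tilde\varphi_v\circ\tilde g)=\rho(\tilde g)$. So the convex set $\rho(\tilde g)$ contains a neighborhood of $\rho_\lambda(\tilde g)$. \qed

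\section{Diffeomorphisms and robust instability}

This section proves Theorem~\ref{th:C1}. We construct $\mathcal U$ and show that the vector $v=(\frac12,\frac12,0)$ belongs to the rotation set for a $C^r$-dense set of maps in $\mathcal U\cap\Diff^r(\T^3)$, and fails to belong to it for another $C^r$-dense set. We use standard hyperbolic theory \cite{KH}: the stable manifold theorem, the inclination lemma, and the persistence of transitive locally maximal hyperbolic sets. If such a set $\Lambda$ contains a fixed point $o$, then $W^s(o)$ is dense in $W^s(\Lambda)$, the set of points whose orbits converge to $\Lambda$.

\subsection{The open set}
Write $\T^3=\T^2\times\R/10\Z$, with coordinates $(x,z)$, and call $z$ the \emph{height}. For $l=1,3,5,7,9$, let $S_l$ be the slab $|z-l|\le1$. Put $\nu=1/1000$.

We define $f$ as the time-one map of a vertical vector field of norm at most $\nu$, followed by a height-preserving diffeomorphism $(x,z)\mapsto(F_z(x),z)$. On $S_9\cup S_1$, take $F_z=\id$ and a field which depends only on $z$. This field equals $-\nu\,\partial_z$ near $z=8$ and $z=2$, and $\nu\,\partial_z$ near $z=0$.

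On each of $S_7$, $S_5$, $S_3$, we use a diffeomorphism $F$ of $\T^2$, an isotopy from $\id$ to $F$, an open set $U\subset\T^2$ and a compact set $D\subset U$. Put $\zeta=z-l$. Let $F_z=\id$ for $|\zeta|\ge0.6$ and $F_z=F$ for $|\zeta|\le0.5$, and let $F_z$ follow the isotopy in between. The vertical field is
\[
\big(-\nu+\beta(x)\,c(\zeta)\big)\,\partial_z .
\]
Here $\beta\colon\T^2\to[0,1]$ is supported in $U$ and equals $1$ near $D$. The function $c$ has values in $[0,2\nu]$ and is supported in $(-0.4,0.4)$. It takes the value $\nu$ at exactly two points $\zeta^-<\zeta^+$, with nonzero derivative. So over $D$ the level $\zeta^-$ is repelling and the level $\zeta^+$ is attracting. All the data are smooth, and are chosen as follows.
\begin{itemize}
\item In $S_7$: $D=\{x_p\}$ is a hyperbolic sink of $F$, whose lift the isotopy moves by $(1,0)$. The set $U$ is a disk with $F(\overline U)\subset U$ and $\bigcap_{n\ge0}F^n(U)=\{x_p\}$.
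\item In $S_3$: $D=\{x_q\}$ is a hyperbolic source of $F$, whose lift the isotopy moves by $(0,1)$. The set $U$ is a disk with $F^{-1}(\overline U)\subset U$ and $\bigcap_{n\ge0}F^{-n}(U)=\{x_q\}$.
\item In $S_5$: the isotopy is supported in a disk, and $F$ has a transitive hyperbolic Plykin attractor $P$ containing a fixed point (see \cite[\S17.2]{KH}). The sets $D\subset U$ are neighborhoods of $P$ with $F(D)\subset\inter D$, $F(\overline U)\subset U$ and $\bigcap_{n\ge0}F^n(U)=P$.
\end{itemize}
The map $f$ is isotopic to the identity, and we use the lift given by these isotopies. It equals $(x,z)\mapsto(x,z-\nu)$ for $|z-6|\le0.3$ and for $|z-4|\le0.3$.

The point $p=(x_p,7+\zeta^-)$ is a saddle with $\dim W^u(p)=1$, and $p'=(x_p,7+\zeta^+)$ is a sink. The point $q=(x_q,3+\zeta^+)$ is a saddle with $\dim W^s(q)=1$, and $q'=(x_q,3+\zeta^-)$ is a source. With $z_*=5+\zeta^-$, the set $\Lambda=P\times\{z_*\}$ is transitive, locally maximal and hyperbolic, with two-dimensional unstable manifolds. Let $o$ be a fixed point of $\Lambda$.

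A full orbit contained in one of these three slabs stays in $|\zeta|<0.4$. Its first coordinate thus follows $F$, and must visit $U$ at arbitrarily large positive and negative times. So the maximal invariant sets of $S_7$ and $S_3$ are the vertical segments $[p,p']$ and $[q',q]$. Choose small open neighborhoods $V_7$ of $p'$ and $V_3$ of $q'$ with $f(\overline{V_7})\subset V_7$ and $f^{-1}(\overline{V_3})\subset V_3$. The maximal invariant sets of $S_7\setminus V_7$ and $S_3\setminus V_3$ are then $\{p\}$ and $\{q\}$.

The same argument shows that the backward orbit of a point of $(\inter D\setminus P)\times\{z_*\}$ leaves $S_5$ through the top. Let $y$ be a point of such an orbit with height near $6$. The lower branch of $W^u(p)$ meets every level near $6$. After conjugating the data of $S_7$ by a translation of $\T^2$, we may therefore assume that $y\in W^u(p)$. Similarly, $W^u(o)$ contains a point $y'$ with height near $4$, and after translating the data of $S_3$ we may assume that $y'\in W^s(q)$.

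The points $y$ and $y'$ are wandering. Compose $f$ with a diffeomorphism arbitrarily close to the identity, supported near these two points, which fixes them and slightly turns their tangent spaces. We obtain a smooth map $f_0$ for which $W^u(p)$ meets the surface $\inter D\times\{z_*\}$ transversally, and $W^s(q)$ meets $W^u(o)$ transversally. Let $\mathcal U$ be a small $C^1$-neighborhood of $f_0$. We keep the same names for the continuations of $p$, $q$, $o$ and $\Lambda$.

\begin{lemma}\label{lem:U}
If $f_0$ is close enough to $f$ and $\mathcal U$ is small enough, every $g\in\mathcal U$ has the following properties.
\begin{enumerate}[(i)]
\item An orbit visits the slabs in the order $S_9,S_7,S_5,S_3,S_1$, possibly omitting some. It stays in each during a single interval of time, and its total vertical displacement is bounded.
\item The horizontal displacement during a stay of length $n$ is $(n,0)+O(1)$ in $S_7$ and $(0,n)+O(1)$ in $S_3$. In the other slabs it has norm at most $n/4+O(1)$.
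\item There are compact $C^1$ arcs $\Gamma^u\subset W^u(p)$ and $\Gamma^s\subset W^s(q)$, and constants $C,\mu>0$, with the following property. If $\xi$ and its first $n$ preimages lie in $S_7\setminus V_7$, then $\dist(\xi,\Gamma^u)\le Ce^{-\mu n}$. If $\xi$ and its first $n$ images lie in $S_3\setminus V_3$, then $\dist(\xi,\Gamma^s)\le Ce^{-\mu n}$.
\item $W^u(p)$ meets $W^s(\Lambda)$, and $W^s(\Lambda)$ is contained in the closure of $W^s(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The levels $8,6,4,2$ can only be crossed downwards, and the level $0$ only upwards. This gives (i).

An orbit segment in $S_7\setminus V_7$ lies in a small neighborhood of $p$, except for a bounded number of initial and final iterates. A stay in $S_7$ consists of such a segment, possibly followed by a segment in $V_7$. The lifts of $p$ and $p'$ move by $(1,0,0)$, which gives (ii) for $S_7$. Near $p$, the distance to the local unstable manifold contracts exponentially, which gives the first half of (iii). The slab $S_3$ is treated in the same way, using $g^{-1}$.

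Near the other slabs, the horizontal displacement of an $f$-orbit is bounded, because the isotopy there is trivial or supported in a disk. For a suitable fixed $N$ it is less than $N/8$ over $N$ steps. It is then less than $N/4$ over $N$ steps for $g$, which completes (ii).

For (iv), let $B=D\times[z_*-\delta,z_*+\delta]$. Take $\delta$ so small that $f_0$ is a product near $B$ with expanding second factor, and that an arc of $W^u(p)$ over $\inter D$ runs from above $B$ to below $B$. The map $f_0$ sends $B$ over $\inter D$, its top face above $B$, and its bottom face below $B$. The properties of the arc and of the faces persist for $g$, and the maximal invariant set of $g$ in $B$ is $\Lambda$.

Hence the image of any path in $B$ joining the two faces has a subpath of the same kind. By nested intervals, $W^u(p)$ contains a point whose forward orbit stays in $B$. This point belongs to $W^s(\Lambda)$. Finally, $W^s(q)$ still meets $W^u(o)$ transversally. By the inclination lemma its closure contains $W^s(o)$, and hence $W^s(\Lambda)$.
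\end{proof}

\subsection{Proof of Theorem~\ref{th:C1}}
Fix $g\in\mathcal U\cap\Diff^r(\T^3)$.

\medskip\noindent\emph{Perturbations for which $v$ is a rotation vector.}
By Lemma~\ref{lem:U}(iv), there is a point $\xi\in W^u(p)\cap W^s(\Lambda)$ which lies in the closure of $W^s(q)$. Replacing it by an iterate, we may assume that its height is within $2\nu$ of $6$. Each orbit visits $B(\xi,\nu/10)$ at most once. Let $\chi$ be a diffeomorphism supported in this ball, arbitrarily $C^\infty$-close to the identity, with $\chi(\xi)\in W^s(q)$. Then $\chi(\xi)$ is heteroclinic from $p$ to $q$ for $\chi\circ g$. Its displacement between times $-n$ and $n$ is $(n,n,0)+O(1)$. So $v\in\rho(\chi\circ g)$.

\medskip\noindent\emph{Perturbations for which $v$ is not a rotation vector.}
Let $\gamma\ge0$ be a smooth function supported in $(5.9,6.1)$ and equal to $1$ on $[5.95,6.05]$. For small $t\in\R^3$, put
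\[
\chi_t(x,z)=(x,z)+\gamma(z)\,t,\qquad g_t=\chi_t\circ g .
\]
Then $g_t\to g$ in the $C^r$ topology as $t\to0$. Let $E=\T^2\times[6.1,6.1+2\nu]$ and $k=300$. The $g_t$-past of a point $\xi\in E$ is its $g$-past. The point $g_t^k(\xi)$ has height less than $5.85$, so its $g_t$-future is its $g$-future.

If $g$ were equal to $f$, the derivative of $t\mapsto g_t^k(x,z)$ at $t=0$ would be $\sum_{i=1}^k\gamma(z-i\nu)$ times the identity, and this sum is positive on $E$. We may take $f_0$ and $\mathcal U$ so close to $f$ that this derivative is invertible on $E$ for all $g\in\mathcal U$. By compactness, there are $t_1>0$ and $C'$ such that $g_t\in\mathcal U$ for $|t|\le t_1$, and
\begin{equation}\label{eq:param}
|t-t'|\le C'\dist\big(g_t^k(\xi),g_{t'}^k(\xi)\big)\qquad\text{for }\xi\in E,\ |t|,|t'|\le t_1 .
\end{equation}

Let $K\ge1$ be a Lipschitz constant of $g^{-1}$, and put $R=2K^3$. With the arcs $\Gamma^u$ and $\Gamma^s$ of $g$, let $A_j$ be the set of parameters $|t|\le t_1$ for which some $\xi\in E$ satisfies
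\[
\dist(\xi,\Gamma^u)\le R^{-j}\quad\text{and}\quad\dist\big(g^j(g_t^k(\xi)),\Gamma^s\big)\le R^{-j}.
\]
The $R^{-j}$-neighborhood of each arc is covered by $O(R^j)$ sets of diameter $O(R^{-j})$. Fix one such set $Y$ for $\Gamma^u$ and one such set $Y'$ for $\Gamma^s$. The set $g^{-j}(Y')$ has diameter $O(K^jR^{-j})$, and the maps $g_t^k$ are uniformly Lipschitz. So by \eqref{eq:param}, the parameters $t$ for which $g_t^k(Y\cap E)$ meets $g^{-j}(Y')$ form a set of diameter $O(K^jR^{-j})$. Summing over the pairs $(Y,Y')$ gives
\[
\operatorname{Leb}(A_j)=O\big(R^{2j}\cdot K^{3j}R^{-3j}\big)=O(2^{-j}).
\]
By the Borel--Cantelli lemma, almost every $t$ belongs to only finitely many $A_j$. It remains to show that $v\notin\rho(g_t)$ for such $t$.

Suppose that $v\in\rho(g_t)$. There are then $g_t$-orbit segments of lengths $N\to\infty$ with horizontal displacement $(N/2,N/2)+o(N)$. Let $n_7$ and $n_3$ be the times they spend in $S_7$ and $S_3$, and put $n'=N-n_7-n_3$. By Lemma~\ref{lem:U}(i) and (ii), the two horizontal coordinates of the displacement have sum at most $N-n'/2+O(1)$. Hence $n'=o(N)$, and both $n_7$ and $n_3$ equal $N/2+o(N)$.

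Such a segment passes from $S_7$ to $S_3$. It therefore avoids $V_7$, which it could not leave, and $V_3$, which it could not enter. It contains a point $\xi\in E$ preceded by at least $N/3$ iterates in $S_7\setminus V_7$. The transit from $\xi$ to $S_3$ takes time $o(N)$. So we can choose $j=j(N)$, with $j\to\infty$ and $j=o(N)$, such that $\xi'=g^j(g_t^k(\xi))$ and at least its next $N/3$ iterates lie in $S_3\setminus V_3$.

By Lemma~\ref{lem:U}(iii) for $g$, both $\dist(\xi,\Gamma^u)$ and $\dist(\xi',\Gamma^s)$ are at most $Ce^{-\mu N/3}$. This is less than $R^{-j}$ for large $N$. Thus $t\in A_j$ for infinitely many $j$, a contradiction. \qed

\end{document}
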